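\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Enn}{E_{\mathrm{nn}}}
\newcommand{\hh}{\widehat h}
\newcommand{\ba}{\mathbf{a}}

\title{\bf Lelong numbers of positive products of big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Nguyen, Su and Vu, according to which the positive product $\langle\alpha^{n-k}\rangle$ has zero Lelong numbers when the big class $\alpha$ is nef in codimension $k$. The conjecture fails for every $2\le k\le n-2$. We prove that its conclusion holds instead under $k-1$ orthogonality relations. For real divisor classes on projective manifolds, we deduce these relations from the vanishing of asymptotic cohomology in degrees $1,\ldots,k-1$, and we obtain a converse along ample rays. None of these degrees can be omitted.
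\end{abstract}

\noindent\textbf{\textit{Keywords:}} positive product, Lelong number, non-nef locus, asymptotic cohomology.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U25, 32Q15, 14C20.

\section{Introduction}

Throughout the paper, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\ge2$. Braces denote cohomology classes. A real $(p,p)$-class is pseudoeffective if it contains a closed positive current, and $\beta\le\beta'$ means that $\beta'-\beta$ is pseudoeffective.

Let $\alpha$ be a big $(1,1)$-class and let $T\in\alpha$ be a closed positive current with minimal singularities. For $1\le p\le n$, the \emph{positive product} $\langle\alpha^p\rangle$ is the class of the non-pluripolar product $\langle T^p\rangle$, see \cite{BDPP,BEGZ,BFJ}. For $x\in X$, we put
$$\nu(\alpha,x):=\nu(T,x),\qquad \nu_p(\alpha,x):=\nu(\langle T^p\rangle,x),$$
where $\nu(\cdot,x)$ on the right is the Lelong number at $x$. These numbers do not depend on $T$. The first is Boucksom's minimal multiplicity \cite{Bo}. The second was introduced by Nguyen, Su and Vu \cite{NSV}, who write it $\nu(\langle\alpha^p\rangle,x)$. Note that $\nu_n(\alpha,x)=0$, since $\langle T^n\rangle$ has no atoms.

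Our problem is to decide when $\nu_p(\alpha,\cdot)$ vanishes identically. For $p=1$, this amounts to asking that the positive part of the divisorial Zariski decomposition of $\alpha$ be nef. This always holds on a surface, and often fails in higher dimension. For $p=n-1$, the vanishing was proved in \cite{NSV} on projective manifolds, and reduced there to the differentiability of the volume on K\"ahler manifolds. The differentiability has since been established by Tosatti \cite{To}.

For the intermediate degrees, we need some terminology. The \emph{non-nef locus} of $\alpha$ is
$$\Enn(\alpha):=\{x\in X:\nu(\alpha,x)>0\}.$$
It is a countable union of analytic sets, and it is empty exactly when $\alpha$ is nef \cite{Bo}. Following Wu \cite{Wu}, one says that $\alpha$ is \emph{nef in codimension $k$} if $\Enn(\alpha)$ contains no irreducible analytic subset of $X$ of codimension at most $k$.

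\begin{conjecture}[{\cite[Conjecture 3.5]{NSV}}]\label{conj}
Let $1\le k\le n-1$. If a big class $\alpha$ is nef in codimension $k$, then $\nu_{n-k}(\alpha,x)=0$ for all $x\in X$.
\end{conjecture}

The case $k=1$ is covered by the results just quoted, and for $k=n-1$ the class is nef. We first show that in the remaining cases a small non-nef locus has the opposite effect to the predicted one.

\begin{theorem}\label{th-lower}
Let $\alpha$ be a big class, $x\in X$ and $1\le p\le n-1$. Suppose that every irreducible analytic subset of $X$ which passes through $x$ and lies in $\Enn(\alpha)$ has codimension greater than $p$. Then
$$\nu_p(\alpha,x)\ge\nu(\alpha,x)^p.$$
\end{theorem}

\begin{corollary}\label{cor-conj}
Conjecture \ref{conj} is true for the pair $(n,k)$ if and only if $k=1$ or $k=n-1$. For $2\le k\le n-2$, every big class whose non-nef locus is a curve is a counterexample, and such classes exist on projective toric manifolds. Moreover, when $2k\ge n$, a big class which is nef in codimension $k$ satisfies the conclusion only if it is nef.
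\end{corollary}

The proof of Theorem \ref{th-lower} is short. Most of the paper is devoted to finding hypotheses under which the conclusion of the conjecture does hold. For $1\le p\le n-1$, the class $\alpha\cdot\langle\alpha^p\rangle-\langle\alpha^{p+1}\rangle$ is pseudoeffective. Its mass
$$\delta_p(\alpha):=\big(\alpha\cdot\langle\alpha^p\rangle-\langle\alpha^{p+1}\rangle\big)\cdot\{\omega\}^{n-p-1}$$
is zero exactly when the orthogonality relation $\alpha\cdot\langle\alpha^p\rangle=\langle\alpha^{p+1}\rangle$ holds. In top degree one always has
\begin{equation}\label{eq-orth}
\delta_{n-1}(\alpha)=0.
\end{equation}
This is due to Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP} for real divisor classes on projective manifolds, to Witt Nystr\"om \cite{WN} for all big classes on projective manifolds, and to Tosatti \cite{To} in general.

\begin{theorem}\label{th-orth}
Let $\alpha$ be a big class. Let $\sigma:\widehat X\to X$ be the blowup of a point $x$, with exceptional divisor $E$, and let $\epsilon>0$ be such that $\sigma^*\{\omega\}-\epsilon\{E\}$ is nef. Then, for $1\le p\le n-1$,
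\begin{equation}\label{eq-main}
\epsilon^{n-p-1}\big(\nu(\alpha,x)\,\nu_p(\alpha,x)-\nu_{p+1}(\alpha,x)\big)\le\delta_p(\alpha).
\end{equation}
Consequently, if $1\le k\le n-1$ and $\delta_p(\alpha)=0$ for $n-k\le p\le n-2$, then $\nu_p(\alpha,\cdot)\equiv0$ for every $p\ge n-k$.
\end{theorem}

For $p=n-1$, the implication from $\delta_{n-1}(\alpha)=0$ to $\nu(\alpha,x)\nu_{n-1}(\alpha,x)=0$ is contained in \cite[Theorem 1.1]{NSV}. Related estimates are in \cite{SV,Vu}.

On a projective manifold, the numbers $\delta_p$ turn out to be governed by cohomology. For a divisor $L$, K\"uronya's \emph{asymptotic cohomology} is
$$\hh^i(L):=\limsup_{l\to\infty}\frac{h^i(X,lL)}{l^n/n!}.$$
By \cite{Ku}, it depends only on the numerical class of $L$, it is homogeneous of degree $n$, and it extends continuously to the real N\'eron--Severi space $\NS_\R(X)$.

\begin{theorem}\label{th-coh}
Assume that $X$ is projective and that $\{\omega\}$ is the class of a very ample divisor $A$. Let $\mathscr K$ be a compact set of big classes in $\NS_\R(X)$. There is a constant $C>0$ such that, for $\alpha\in\mathscr K$ and $1\le j\le n-2$,
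\begin{equation}\label{eq-coh}
\delta_{n-j-1}(\alpha)^{2j+2}\le C\sum_{i=1}^j\hh^i(\alpha),
\qquad
\hh^j(\alpha)\le C\sup_{t\ge0}\delta_{n-j-1}(\alpha+tA).
\end{equation}
\end{theorem}

In particular, $\hh^1,\ldots,\hh^{k-1}$ vanish on the ray $\alpha+\R_{\ge0}A$ if and only if $\delta_{n-k},\ldots,\delta_{n-2}$ do. The three theorems together give the following replacement for Conjecture \ref{conj}.

\begin{corollary}\label{cor-coh}
Let $X$ be projective, let $\alpha\in\NS_\R(X)$ be big, and let $1\le k\le n-1$. Suppose that $\hh^i(\alpha)=0$ for $1\le i\le k-1$. Then:

$(i)$ $\nu_p(\alpha,x)=0$ for all $p\ge n-k$ and all $x\in X$;

$(ii)$ $\Enn(\alpha)$ is a union of irreducible subvarieties of dimension at least $k$;

$(iii)$ if $k=n-1$, the positive part of the divisorial Zariski decomposition of $\alpha$ is nef.
\end{corollary}

Thus a big divisor on a smooth projective threefold with $\hh^1=0$ has a Zariski decomposition on the threefold itself. Example \ref{ex-flip} shows that $(i)$ fails if any one of the $k-1$ hypotheses is dropped, and that many non-nef classes satisfy all of them. The hypotheses are sufficient but not necessary for $(i)$, see Example \ref{ex-line}. We do not prove an analogue of Theorem \ref{th-coh} for transcendental classes.

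The earlier result closest to Theorem \ref{th-coh} is the criterion of de Fernex--K\"uronya--Lazarsfeld \cite{dFKL}: a divisor $L$ is ample if and only if $\hh^i(L-tA)=0$ for all $i>0$ and all small $t\ge0$. In Corollary \ref{cor-coh}, only the low degrees are assumed to vanish, and only at the class itself.

We add a word on the proofs. For Theorem \ref{th-orth} we use the technique of Vu \cite{Vu}, which bounds Lelong numbers by a loss of mass through a comparison of intersection numbers on a blowup. For Theorem \ref{th-coh}, we show that $\delta_{n-j-1}$ measures the failure of sections to extend from a general complete intersection of codimension $j$. We then cut by a number of hyperplanes proportional to the multiple of $L$, as is done in \cite{dFKL}. The obstructions to extension lie in the cohomology of negative twists of multiples of $L$, on which we have no hypothesis. The point is that multiplication by a suitable section of a small multiple of $L$ factors through the untwisted cohomology.

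Section \ref{sec-prelim} collects facts on positive products. Theorems \ref{th-lower} and \ref{th-orth} are proved in Section \ref{sec-lelong}. Section \ref{sec-coh} contains the proof of Theorem \ref{th-coh} and the examples.

\section{Positive products}\label{sec-prelim}

We use the following results of \cite[Section 1]{BEGZ}. Non-pluripolar products put no mass on proper analytic sets, and agree with the Bedford--Taylor products where the potentials are locally bounded. Suppose that $S,S'$ are cohomologous closed positive $(1,1)$-currents whose potentials are locally bounded outside a proper analytic set. If $S'$ is less singular than $S$, then
\begin{equation}\label{eq-mono}
\{\langle S^p\rangle\}\le\{\langle S'^p\rangle\}.
\end{equation}
The map $\alpha\mapsto\langle\alpha^p\rangle$ is continuous on the big cone. Finally, if $\mu:X'\to X$ is a modification, then $\mu^*$ is a bijection between the closed positive currents in $\alpha$ and those in $\mu^*\alpha$, and it preserves minimal singularities.

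We also need Demailly's regularization theorem \cite{De92}, in the following form.

\medskip\noindent
\textbf{(R)} \emph{Let $T$ be a closed positive $(1,1)$-current and $\eta>0$. The class of $T+\eta\omega$ contains a K\"ahler current which is less singular than $T+\eta\omega$ and has local potentials $c\log\sum|f_i|^2+O(1)$. Here $c$ is a positive rational number and the $f_i$ are local generators of a coherent ideal sheaf on $X$.}
\medskip

A \emph{Fujita decomposition} of a big class $\alpha$ will mean an equality $\mu^*\alpha=P+\{N\}$, where $\mu:X'\to X$ is a projective modification with $X'$ smooth, $P$ is a K\"ahler class and $N$ is an effective $\Q$-divisor. The next lemma is known \cite{BDPP,BEGZ}. We give the argument because we need all degrees at once.

\begin{lemma}\label{le-fujita}
Every Fujita decomposition of $\alpha$ satisfies $\mu_*P^p\le\langle\alpha^p\rangle$. There is a sequence of Fujita decompositions $\mu_i^*\alpha=P_i+\{N_i\}$ such that $(\mu_i)_*P_i^p\to\langle\alpha^p\rangle$ for all $1\le p\le n$.
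\end{lemma}

\begin{proof}
If $\beta\in P$ is a K\"ahler form, then $S:=\mu_*(\beta+[N])$ lies in $\alpha$ and $\langle S^p\rangle=\mu_*\beta^p$. So the first assertion follows from (\ref{eq-mono}).

Take $\eta>0$ such that $\alpha':=\alpha-\eta\{\omega\}$ is big, and apply (R) to a current with minimal singularities in $\alpha'$. We get a K\"ahler current $S\in\alpha$ with
$$\langle\alpha'^p\rangle\le\{\langle S^p\rangle\}\le\langle\alpha^p\rangle.$$
By continuity, $\{\langle S^p\rangle\}\to\langle\alpha^p\rangle$ as $\eta\to0$. Let $\mu$ be a composition of blowups with smooth centers which makes the ideal of $S$ invertible. Then $\mu^*S=\beta+[N']$, where $N'$ is an effective $\Q$-divisor, $\beta$ has bounded potentials, and $\beta\ge c'\mu^*\omega$ for some $c'>0$. Hence $\{\beta\}-c'\mu^*\{\omega\}$ is nef, and $\{\langle S^p\rangle\}=\mu_*\{\beta\}^p$. There is an effective $\mu$-exceptional divisor $D$ such that $c'\mu^*\{\omega\}-s\{D\}$ is K\"ahler for all small $s>0$. It remains to take $P:=\{\beta\}-s\{D\}$ and $N:=N'+sD$, with $s$ rational and small enough.
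\end{proof}

For such a sequence we have
\begin{equation}\label{eq-defect}
(\mu_i)_*\big(P_i^p\cdot\{N_i\}\big)\longrightarrow\alpha\cdot\langle\alpha^p\rangle-\langle\alpha^{p+1}\rangle.
\end{equation}
The limit is therefore pseudoeffective, as claimed in the Introduction.

Now let $\sigma:\widehat X\to X$ be the blowup of $x$, and let $\Lambda_q$ be the class in $\widehat X$ of a $q$-dimensional linear subspace of $E\simeq\P^{n-1}$.

\begin{lemma}\label{le-blowup}
For $1\le p\le n$ and every big class $\alpha$,
\begin{equation}\label{eq-blowup}
\langle(\sigma^*\alpha)^p\rangle=\sigma^*\langle\alpha^p\rangle-\nu_p(\alpha,x)\,\Lambda_{n-p}.
\end{equation}
In particular, $\nu_p(\cdot,x)$ is continuous on the big cone.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorem 3.2]{NSV}. Let $T\in\alpha$ have minimal singularities. The current $\langle(\sigma^*T)^p\rangle$ has no mass on $E$, so it is the strict transform of $\langle T^p\rangle$. For $p=n$ this gives (\ref{eq-blowup}). For $p<n$ we use Siu's formula: the strict transform of a closed positive $(p,p)$-current $R$ has class $\sigma^*\{R\}-\nu(R,x)\Lambda_{n-p}$, see \cite{Siu} and \cite[Section 4]{DS}. The continuity follows from that of positive products on $X$ and $\widehat X$.
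\end{proof}

The function $\nu(\cdot,x)$ is convex on the big cone, so it is continuous there too \cite{Bo}.

\section{Proof of Theorems \ref{th-lower} and \ref{th-orth}}\label{sec-lelong}

Let $\alpha$ be big. For $\eta>0$, put $\alpha_\eta:=\alpha+\eta\{\omega\}$ and let $T_\eta\in\alpha_\eta$ have minimal singularities. Apply (R) to a current $T$ with minimal singularities in $\alpha$. The resulting current $S_\eta\in\alpha_\eta$ is singular along an analytic set $V_\eta$, and $0<\nu(S_\eta,y)\le\nu(T,y)$ for $y\in V_\eta$. Since $T_\eta$ is less singular than $S_\eta$, we obtain that
\begin{equation}\label{eq-Veta}
V_\eta\subset\Enn(\alpha),\quad\text{and $T_\eta$ has locally bounded potentials on $X\setminus V_\eta$.}
\end{equation}

\begin{lemma}\label{le-zero}
If $\nu(\alpha,x)=0$, then $\nu_p(\alpha,x)=0$ for all $1\le p\le n$.
\end{lemma}

\begin{proof}
By (\ref{eq-Veta}), the potentials of $T_\eta$ are bounded near $x$. Hence $T_\eta^p$ has zero Lelong number at $x$, by the comparison theorem \cite[Chapter III, Theorem 7.8]{De}. So $\nu_p(\alpha_\eta,x)=0$. We let $\eta\to0$ and use Lemma \ref{le-blowup}.
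\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lower}]
By the hypothesis and (\ref{eq-Veta}), there is a neighborhood $U$ of $x$ in which $V_\eta$ has dimension less than $n-p$. The classical product $T_\eta^p$ is therefore defined on $U$ \cite[Chapter III, Corollary 4.11]{De}, and it satisfies
$$\nu(T_\eta^p,x)\ge\nu(T_\eta,x)^p$$
by \cite[Chapter III, Corollary 7.9]{De}. A closed positive current of bidimension $(n-p,n-p)$ has no mass on an analytic set of dimension less than $n-p$. Thus $T_\eta^p=\langle T_\eta^p\rangle$ on $U$, and $\nu_p(\alpha_\eta,x)\ge\nu(\alpha_\eta,x)^p$. Both sides are continuous in $\eta$, so we may let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-orth}]
Write $\nu:=\nu(\alpha,x)$, $\nu_p:=\nu_p(\alpha,x)$ and $q:=n-p-1$. Put $\widehat\alpha:=\sigma^*\alpha$ and $\gamma:=\sigma^*\{\omega\}-\epsilon\{E\}$.

Let $\mu^*\widehat\alpha=P+\{N\}$ be a Fujita decomposition, and let $\beta\in P$ be a K\"ahler form. We have $\beta+[N]=\mu^*\sigma^*S$ for a closed positive current $S\in\alpha$. As $\nu(S,x)\ge\nu$, we get $\sigma^*S\ge\nu[E]$. Since $\beta$ is smooth, it follows that the divisor $N-\nu\mu^*E$ is effective. The classes $P$ and $\mu^*\gamma$ being nef, we deduce that
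$$0\le P^p\cdot\{N-\nu\mu^*E\}\cdot\mu^*\gamma^q
=\Big((\widehat\alpha-\nu\{E\})\cdot\mu_*P^p-\mu_*P^{p+1}\Big)\cdot\gamma^q.$$
Lemma \ref{le-fujita} on $\widehat X$ now gives
\begin{equation}\label{eq-up}
\langle\widehat\alpha^{p+1}\rangle\cdot\gamma^q\le(\widehat\alpha-\nu\{E\})\cdot\langle\widehat\alpha^p\rangle\cdot\gamma^q.
\end{equation}
Classes of positive degree pulled back from $X$ restrict to zero on $E$, and $-\{E\}$ restricts to the hyperplane class. So (\ref{eq-blowup}) yields
\begin{align*}
\langle\widehat\alpha^{p+1}\rangle\cdot\gamma^q&=\langle\alpha^{p+1}\rangle\cdot\{\omega\}^q-\epsilon^q\nu_{p+1},\\
\widehat\alpha\cdot\langle\widehat\alpha^p\rangle\cdot\gamma^q&=\alpha\cdot\langle\alpha^p\rangle\cdot\{\omega\}^q,\\
\{E\}\cdot\langle\widehat\alpha^p\rangle\cdot\gamma^q&=\epsilon^q\nu_p.
\end{align*}
Substituting these values in (\ref{eq-up}) gives (\ref{eq-main}).

Suppose now that $\delta_p(\alpha)=0$ for $n-k\le p\le n-2$. Together with (\ref{eq-orth}) and (\ref{eq-main}), this gives $\nu\nu_p\le\nu_{p+1}$ for $n-k\le p\le n-1$. If $\nu>0$, a descending induction starting from $\nu_n=0$ shows that $\nu_p=0$ for $p\ge n-k$. If $\nu=0$, we apply Lemma \ref{le-zero}.
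\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
The case $k=1$ is Theorem \ref{th-orth} with an empty hypothesis. Combined with Theorem \ref{th-lower} for $p=n-1$, it shows that each point of $\Enn(\alpha)$ lies on a positive-dimensional irreducible analytic set contained in $\Enn(\alpha)$. Hence $\Enn(\alpha)$ is empty when $\alpha$ is nef in codimension $n-1$, and Lemma \ref{le-zero} gives the case $k=n-1$.

Let $2\le k\le n-2$ and suppose that $\Enn(\alpha)$ is a curve. Its codimension $n-1$ exceeds both $k$ and $n-k$. So $\alpha$ is nef in codimension $k$, while $\nu_{n-k}(\alpha,\cdot)>0$ on this curve by Theorem \ref{th-lower}. Example \ref{ex-flip} with $a=1$ provides such a class on a toric manifold.

Finally, let $\alpha$ be nef in codimension $k$ with $n-k\le k$. Theorem \ref{th-lower} applies at every point with $p=n-k$. If $\nu_{n-k}(\alpha,\cdot)\equiv0$, then $\Enn(\alpha)$ is empty.
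\end{proof}

\section{Proof of Theorem \ref{th-coh}}\label{sec-coh}

In this section $X$ is projective, $\{\omega\}$ is the class of a very ample divisor $A$, and we write divisors and their classes with the same letters. Fix $1\le j\le n-2$ and put $m:=n-j$.

Let $Z$ be the intersection of $j$ members of $|A|$. We call $Z$ \emph{very general} if these members are chosen outside a countable union of proper Zariski closed subsets of $|A|^j$. Such a $Z$ is smooth and connected of dimension $m$. For a divisor $M$, we denote by $r(M)$ the rank of the restriction map $H^0(X,M)\to H^0(Z,M)$. By semicontinuity, $r(M)$ and $h^0(Z,M)$ have the same values for all very general $Z$. For a rational big class $\xi$, we may thus define
$$F(\xi):=\vol(\xi|_Z)\quad\text{for $Z$ very general},\qquad G(\xi):=\langle\xi^m\rangle\cdot A^j.$$

\begin{lemma}\label{le-restricted}
For a big divisor $L$ and a very general $Z$, we have $r(lL)=G(L)\,l^m/m!+o(l^m)$.
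\end{lemma}

\begin{proof}
The variety $Z$ is not contained in the augmented base locus of $L$. By \cite[Proposition 2.11, Theorem 2.13 and Corollary 2.15]{ELMNP}, the sequence $m!\,r(lL)/l^m$ converges to $\sup P^m\cdot\widetilde Z$. Here $\widetilde Z$ is the strict transform of $Z$, and the supremum is over the Fujita decompositions $\mu^*L=P+N$ such that $\mu$ is an isomorphism over the generic point of $Z$ and $\widetilde Z\not\subset\operatorname{Supp}N$.

For such a decomposition, cutting successively by the $j$ hypersurfaces and discarding the components which do not contain $\widetilde Z$ gives $P^m\cdot\widetilde Z\le P^m\cdot\mu^*A^j$. This is at most $G(L)$ by Lemma \ref{le-fujita}.

Conversely, take the sequence of Lemma \ref{le-fujita}. By Bertini's theorem, for $Z$ very general and all $i$, the variety $\mu_i^{-1}(Z)$ is smooth, is the strict transform of $Z$, and lies neither in $\operatorname{Supp}N_i$ nor in the exceptional locus. Its class is $\mu_i^*A^j$. Hence $P_i^m\cdot\mu_i^{-1}(Z)\to G(L)$.
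\end{proof}

So $F-G\ge0$ counts the sections on $Z$ which do not extend to $X$. We compare this number with $\delta_{m-1}$.

\begin{lemma}\label{le-gap}
For every compact set of big classes in $\NS_\R(X)$, there is $C>0$ such that its rational elements $\xi$ satisfy
$$C^{-1}\delta_{m-1}(\xi)^2\le F(\xi)-G(\xi)\le C\,\delta_{m-1}(\xi).$$
\end{lemma}

\begin{proof}
Take the sequence of Lemma \ref{le-fujita} for $\xi$, and put $Z_i:=\mu_i^{-1}(Z)$ with $Z$ very general. The restriction of $P_i+N_i$ to $Z_i$ is a Fujita decomposition of $\xi|_Z$. By Lemma \ref{le-fujita} and (\ref{eq-defect}),
$$P_i^m\cdot Z_i\to G(\xi),\qquad P_i^{m-1}\cdot N_i\cdot Z_i\to\delta_{m-1}(\xi).$$
Choose $c>0$ such that $cA\pm\xi$ are ample for all $\xi$ in the compact set. The orthogonality estimate \cite[Theorem 4.1]{BDPP}, in the form \cite[Theorem 11.4.21]{La}, states that
$$(P_i^{m-1}\cdot N_i\cdot Z_i)^2\le C_m\,\big((cA)^m\cdot Z\big)\big(\vol(\xi|_Z)-P_i^m\cdot Z_i\big),$$
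with $C_m$ depending only on $m$. The first inequality follows by letting $i\to\infty$.

The Khovanskii--Teissier inequality and Fujita's approximation theorem \cite[Sections 1.6 and 11.4]{La} give
$$P_i^{m-1}\cdot\mu_i^*\xi\cdot Z_i\ge(P_i^m\cdot Z_i)^{(m-1)/m}\vol(\xi|_Z)^{1/m}.$$
In the limit, we obtain $F\le G\,(1+\delta_{m-1}/G)^m$ at $\xi$. The functions $G$ and $\delta_{m-1}$ are continuous on the big cone, and $G>0$ there. This proves the second inequality.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{pr-extension}
Let $\xi$ be a rational big class, and let $c>0$ be a rational number such that $c\xi-A$ is big. For $t>0$, put $\lambda:=1+j(j+1)ct$. Then
\begin{equation}\label{eq-extension}
F(\xi)\le\lambda^mG(\xi)+\frac{m!}{n!}\,\frac{\lambda^n}{t^j}\sum_{i=1}^j\binom ji\hh^i(\xi).
\end{equation}
\end{proposition}

\begin{proof}
For a positive integer $s$, replacing $(\xi,c,t)$ by $(s\xi,c/s,st)$ multiplies both sides by $s^m$. So we can assume that $\xi$ is the class of a divisor $L$. Choose positive integers $u,v$ with $u/v=c$ and nonzero sections
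$$e\in H^0(X,uL-vA),\qquad g\in H^0(X,A).$$
Let $l$ be a positive integer and $d$ a positive multiple of $v$. Put
$$b:=cjd,\qquad e':=e^{jd/v}\in H^0(X,bL-jdA),\qquad \tau:=g^{jd}e'\in H^0(X,bL).$$
Take very general sections $f_{s,a}\in H^0(X,A)$ for $1\le s\le j$ and $1\le a\le d$. Let $Y$ be the subscheme defined by the $j$ sections $f_s:=\prod_af_{s,a}$ of $dA$. It is a complete intersection, and its support is the union of the $d^j$ very general varieties
$$Z_\ba:=\{f_{1,a_1}=\cdots=f_{j,a_j}=0\},\qquad\ba\in\{1,\ldots,d\}^j.$$
For a coherent sheaf $\mathcal F$, we abbreviate $\mathcal F[s]:=\mathcal F\otimes\cO_X((l+sb)L)$. Multiplication by $\tau$ maps $\mathcal F[s]$ to $\mathcal F[s+1]$.

\medskip\noindent
\textbf{Step 1.} Let $R$ be the rank of $\tau^j:H^1(\mathcal I_Y[1])\to H^1(\mathcal I_Y[j+1])$. We claim that
\begin{equation}\label{eq-rank}
R\le\sum_{i=1}^j\binom ji h^i\big(X,(l+(j-i+1)b)L\big).
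\end{equation}
The Koszul resolution of $\mathcal I_Y$ splits into exact sequences
$$0\to\mathcal S_{i+1}\to\mathcal K_i\to\mathcal S_i\to0\qquad(1\le i\le j),$$
where $\mathcal K_i=\cO_X(-idA)^{\oplus\binom ji}$, $\mathcal S_1=\mathcal I_Y$ and $\mathcal S_{j+1}=0$. Since $\tau$ is divisible by $g^{id}$, the map $\tau:\mathcal K_i[s]\to\mathcal K_i[s+1]$ factors through $\cO_X[s]^{\oplus\binom ji}$. Hence
\begin{equation}\label{eq-factor}
\operatorname{rank}\big(\tau:H^i(\mathcal K_i[s])\to H^i(\mathcal K_i[s+1])\big)\le\binom ji h^i\big(X,(l+sb)L\big).
\end{equation}
Let $R_i$ be the rank of $\tau^{j-i+1}$ on $H^i(\mathcal S_i[1])$, so that $R_1=R$ and $R_{j+1}=0$. Multiplication by $\tau$ commutes with the exact sequences
$$H^i(\mathcal K_i[s])\to H^i(\mathcal S_i[s])\xrightarrow{\ \partial\ }H^{i+1}(\mathcal S_{i+1}[s]).$$
The kernel $B$ of $\tau^{j-i}\circ\partial$ has codimension at most $R_{i+1}$ in $H^i(\mathcal S_i[1])$. By exactness, $\tau^{j-i}B$ lies in the image of $H^i(\mathcal K_i[j-i+1])$. So $\dim\tau^{j-i+1}B$ is bounded by the right-hand side of (\ref{eq-factor}) with $s=j-i+1$. We obtain
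$$R_i\le R_{i+1}+\binom ji h^i\big(X,(l+(j-i+1)b)L\big),$$
and (\ref{eq-rank}) follows by summation.

\medskip\noindent
\textbf{Step 2.} We show that
\begin{equation}\label{eq-count}
d^j\,h^0(Z,lL)\le d^j\,r\big((l+(j+1)b)L\big)+R.
\end{equation}
For each $\ba$, put
$$\rho_\ba:=g^je'\prod_{s=1}^j\prod_{a\ne a_s}f_{s,a}\in H^0(X,bL).$$
This section vanishes on $Z_{\ba'}$ for $\ba'\ne\ba$. Neither $\rho_\ba$ nor $\tau$ vanishes identically on $Z_\ba$. Moreover, $\rho_\ba f_{s,a_s}$ is divisible by $f_s$, so $\rho_\ba\mathcal I_{Z_\ba}\subset\mathcal I_Y$. Multiplication by the $\rho_\ba$ therefore defines a linear map
$$\iota:\bigoplus_\ba H^0(Z_\ba,lL)\longrightarrow H^0(\cO_Y[1]).$$
Let $U$ be the space of those $w=(w_\ba)$ for which $\tau^j\iota(w)$ extends to a section of $\cO_X[j+1]$. The obstruction to extension is $\tau^j$ times the image of $\iota(w)$ in $H^1(\mathcal I_Y[1])$. Thus $U$ has codimension at most $R$.

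The restriction of $\tau^j\iota(w)$ to $Z_\ba$ is $\tau^j\rho_\ba w_\ba$, which determines $w_\ba$. For $w\in U$, each of these restrictions comes from $X$. Hence $\dim U\le d^jr((l+(j+1)b)L)$, which gives (\ref{eq-count}).

\medskip\noindent
\textbf{Step 3.} Let $l\to\infty$, choosing $d$ so that $d/l\to t$. Then $(l+(j+1)b)/l\to\lambda$, and the multiples of $L$ in (\ref{eq-rank}) lie between $l$ and $l+(j+1)b$. We divide (\ref{eq-count}) by $d^jl^m/m!$ and use (\ref{eq-rank}) and Lemma \ref{le-restricted}. The result is (\ref{eq-extension}).
\end{proof}

In the other direction, we have the following bound.

\begin{proposition}\label{pr-converse}
Let $\xi$ be a rational big class, and let $\kappa$ be a positive integer such that $\xi+\kappa A$ is ample. Then
$$\hh^j(\xi)\le\frac{n!}{m!}\,\kappa^j\sup_{t\in[0,\kappa]\cap\Q}(F-G)(\xi+tA).$$
\end{proposition}

\begin{proof}
Replacing $(\xi,\kappa)$ by $(s\xi,s\kappa)$ multiplies both sides by $s^n$, so we can assume that $\xi$ is the class of a divisor $L$. Let $X=Z^0\supset Z^1\supset\cdots\supset Z^j=Z$ be successive very general sections by members of $|A|$. For $0\le a\le\kappa l$, put $M_a:=lL+aA$, and set
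$$\Sigma_l:=\sum_{a=1}^{\kappa l}\big(h^0(Z,M_a)-r(M_a)\big).$$
For $l$ large, $M_{\kappa l}$ has no higher cohomology on any $Z^s$, by Serre's vanishing theorem. Consider the exact sequences
$$0\to\cO_{Z^s}(M_{a-1})\to\cO_{Z^s}(M_a)\to\cO_{Z^{s+1}}(M_a)\to0.$$
For $s=j-1$, they give
$$h^1(Z^{j-1},M_{a-1})\le h^1(Z^{j-1},M_a)+h^0(Z,M_a)-r(M_a).$$
So $h^1(Z^{j-1},M_a)\le\Sigma_l$ for all $a$. For $2\le i\le j$, they give
$$h^i(Z^{j-i},M_{a-1})\le h^i(Z^{j-i},M_a)+h^{i-1}(Z^{j-i+1},M_a).$$
By induction on $i$, we get $h^i(Z^{j-i},M_a)\le(\kappa l)^{i-1}\Sigma_l$. In particular,
\begin{equation}\label{eq-Sigma}
h^j(X,lL)\le(\kappa l)^{j-1}\Sigma_l.
\end{equation}

Fix a positive integer $Q$ and let $l$ run through its multiples. Both $h^0(Z,M_a)$ and $r(M_a)$ are nondecreasing in $a$. We split $\Sigma_l$ into $\kappa Q$ blocks of length $l/Q$ and apply Lemma \ref{le-restricted}. This gives
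\begin{align*}
\limsup_l\frac{m!\,\Sigma_l}{l^{m+1}}
&\le\frac1Q\sum_{s=1}^{\kappa Q}\Big(F\big(L+\tfrac sQA\big)-G\big(L+\tfrac{s-1}QA\big)\Big)\\
&\le\kappa\sup_{t\in[0,\kappa]\cap\Q}(F-G)(L+tA)+\frac{G(L+\kappa A)-G(L)}Q.
\end{align*}
By homogeneity, $\hh^j(L)$ can be computed along the multiples of $Q$. We conclude by using (\ref{eq-Sigma}) and letting $Q\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-coh}]
After enlarging $\mathscr K$, we can assume that its rational points are dense in it. Choose positive integers $c,\kappa$ such that $c\xi-A$ is big and $\xi+\kappa A$ is ample for all $\xi\in\mathscr K$. Below, $C$ denotes constants independent of $\xi\in\mathscr K$ and of $t$. Put $h(\xi):=\sum_{i=1}^j\hh^i(\xi)$.

Lemma \ref{le-gap} and Proposition \ref{pr-extension} give
$$\delta_{m-1}(\xi)^2\le C\big(t+t^{-j}h(\xi)\big)\qquad(0<t\le1)$$
for rational $\xi\in\mathscr K$. By continuity, this holds on all of $\mathscr K$. If $h(\xi)=0$, we let $t\to0$. Otherwise, we take $t^{j+1}=h(\xi)/\max_{\mathscr K}h$. In both cases, we obtain the first inequality in (\ref{eq-coh}).

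Next, we apply Lemma \ref{le-gap} to the compact set $\mathscr K+[0,\kappa]A$. With Proposition \ref{pr-converse}, it yields
$$\hh^j(\xi)\le C\max_{0\le t\le\kappa}\delta_{m-1}(\xi+tA)$$
for rational $\xi\in\mathscr K$. Both sides are continuous in $\xi$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-coh}]
Theorem \ref{th-coh} for $j=1,\ldots,k-1$ gives $\delta_p(\alpha)=0$ for $n-k\le p\le n-2$. So $(i)$ follows from Theorem \ref{th-orth}. Here (\ref{eq-orth}) is needed only in the case proved in \cite{BDPP}.

Suppose that a point $x\in\Enn(\alpha)$ lies on no irreducible subvariety of dimension at least $k$ contained in $\Enn(\alpha)$. Then Theorem \ref{th-lower} gives $\nu_{n-k}(\alpha,x)>0$, which contradicts $(i)$. This proves $(ii)$.

Let $T\in\alpha$ have minimal singularities. The current $T-\langle T\rangle$ is the divisorial part of $T$, see \cite[Lemma 2.5]{Vu}. Hence $\langle\alpha\rangle$ is the positive part of the divisorial Zariski decomposition \cite{Bo}. If $k=n-1$, then $\langle T\rangle$ has zero Lelong numbers by $(i)$, so its class is nef by \cite{De92}.
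\end{proof}

It remains to give the examples announced in the Introduction.

\begin{example}\label{ex-flip}
Let $1\le a\le n-2$. Let $X$ be the bundle of one-dimensional quotients of
$$\mathcal E:=\cO\oplus\cO(1)^{\oplus(n-a)}$$
over $\P^a$. It is a projective toric manifold of dimension $n$. Denote by $D$ the tautological class and by $H$ the pullback of the hyperplane class. Let $V\simeq\P^a$ be the section given by the quotient $\mathcal E\to\cO$. Put $L:=2D-H$. Pushing forward to $\P^a$ gives
$$H^i(X,lL)=\bigoplus_{s=0}^{2l}H^i\big(\P^a,\cO(s-l)\big)^{\oplus\binom{s+n-a-1}{s}}.$$
Therefore $L$ is big, $\hh^a(L)>0$, and $\hh^i(L)=0$ for $i\ne0,a$.

We check that $\Enn(L)=V$. The class $D$ is globally generated, and $D-H$ has $n-a$ sections whose common zero set is $V$. Hence $\Enn(L)\subset V$. Conversely, each $x\in V$ lies on a line $\ell\subset V$, and $L\cdot\ell=-1$. If $x\notin\Enn(L)$, then by (\ref{eq-Veta}) the class $L+\eta\{\omega\}$ would contain a positive current with bounded potentials near $x$. Its degree on $\ell$ would be nonnegative for every $\eta>0$, which is absurd.

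Theorem \ref{th-lower}, and Corollary \ref{cor-coh} with $k=a$, now show that for $x\in V$,
$$\nu_p(L,x)>0\quad\Longleftrightarrow\quad p\le n-a-1.$$
For $a=1$, this contradicts Conjecture \ref{conj} for all $2\le k\le n-2$. For $a\le k-1$, the class $L$ satisfies every hypothesis of Corollary \ref{cor-coh} except the one in degree $a$, and conclusion $(i)$ fails. For $a\ge k$, it satisfies all the hypotheses, although it is not nef and has no divisorial negative part.
\end{example}

\begin{example}\label{ex-line}
Let $X$ be the blowup of $\P^3$ along a line, with exceptional divisor $E$, and let $H$ be the pullback of the hyperplane class. Put $\alpha:=H+E$. Every positive current in $\alpha$ dominates $[E]$. So the sum of $[E]$ and the pullback of the Fubini--Study form has minimal singularities, and $\nu_p(\alpha,\cdot)\equiv0$ for all $p$. However, $\delta_1(\alpha)=E\cdot H\cdot\{\omega\}>0$, and hence $\hh^1(\alpha)>0$ by Theorem \ref{th-coh}.
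\end{example}

\end{document}
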